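\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title{Zero uniform Tur\'an density without hypergraph regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Liu, extending a theorem of Reiher, R\"odl and Schacht, proved that an $r$-graph has zero uniform Tur\'an density at level $j$ exactly when its vertices can be ordered so that every $(j+1)$-set has the same positions in all edges containing it. Their proof uses the hypergraph regularity, counting and embedding lemmas. We give a short self-contained proof for all $1\le j\le r-2$ that uses none of these. The hard direction needs only Ramsey's theorem, the Cauchy--Schwarz inequality and textbook probability.
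\end{abstract}

\section{Introduction}

We identify a hypergraph with its edge set. For a $j$-graph $G$, let $\cK_r(G)$ be the family of $r$-sets all of whose $j$-subsets lie in $G$. An $r$-graph $H$ on $n$ vertices is \emph{$(d,\eta,j)$-dense} if
\begin{equation}\label{eq:dense}
 |H\cap\cK_r(G)|\ge d\,|\cK_r(G)|-\eta n^r
 \qquad\text{for every $j$-graph $G$ on $V(H)$.}
\end{equation}
Let $\cF$ be a possibly infinite family of finite $r$-graphs, each with an edge. Its \emph{uniform Tur\'an density at level $j$}, written $\pi_j(\cF)$, is the supremum of all $d\in[0,1]$ such that for every $\eta>0$ there are arbitrarily large $\cF$-free $(d,\eta,j)$-dense $r$-graphs. We write $\pi_j(F)$ for $\pi_j(\{F\})$. The notion is due to Erd\H{o}s and S\'os~\cite{ES} for $j=1$ and to Reiher, R\"odl and Schacht~\cite{RRSmantel} in general.

A vertex ordering of an $r$-graph is \emph{$q$-position-consistent} if every $q$-set contained in two edges occupies the same positions in both, when each edge is listed in increasing order.

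\begin{theorem}\label{thm:main}
Let $r\ge3$, $1\le j\le r-2$, $q=j+1$ and $N=\binom rq$. An $r$-graph $F$ satisfies $\pi_j(F)=0$ if and only if it has a $q$-position-consistent ordering. For every family $\cF$ of $r$-graphs, either $\pi_j(\cF)=0$ or $\pi_j(\cF)\ge N^{-N}$.
\end{theorem}

\paragraph{Previous work.}
The analogue for $j=0$ is Erd\H{o}s's theorem on $r$-partite $r$-graphs~\cite{Erdos}. Reiher, R\"odl and Schacht~\cite{RRSzero} obtained the case $j=r-2$ by the hypergraph regularity method and proposed the general statement. Lamaison~\cite{Lamaison} also conjectured the case $j=1$. Li and Liu~\cite{LL} proved all the remaining cases $1\le j\le r-3$, and to our knowledge theirs is the only previous proof in that range. The more recent papers~\cite{DHJLL,LZ} treat the corresponding question under minimum degree conditions.

Li and Liu first turn dense $F$-free hypergraphs into an $F$-free random hypergraph with an independence property. For this they use the hypergraph regularity lemma~\cite{RS}, the dense counting lemma~\cite{KRS} and the hypergraph embedding lemma~\cite{CFKO}. They make the random hypergraph order-invariant by Ramsey's theorem. They then split the vertices of $F$ according to their positions in edges, using an exchange lemma and a splitting lemma, and finish with a Sidorenko-type inequality.

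\paragraph{What is new.}
Our contribution is a simpler proof of Theorem~\ref{thm:main}. From~\cite{LL} we keep the intermediate random hypergraph, the Ramsey step and the idea of splitting vertices by position. We quote no result from that paper, and we simplify both halves of the argument.

\begin{enumerate}
\item \emph{The regularity method is removed.} We sample vertices indexed by $\Z$ from the host and condition on the status of all $r$-sets with at most $j$ positive indices. The required independence then holds exactly, by symmetry alone (Lemma~\ref{lem:indep}). No counting or embedding lemma is needed, because conditioning cannot create a copy of $F$. There are no regular partitions, no irregular cells to discard and no hierarchy of constants.
\item \emph{One orthogonality computation replaces both the exchange lemma and the splitting lemma} (Lemma~\ref{lem:moves}). It takes $F$ directly to an $r$-partite $r$-graph whose parts lie in consecutive intervals.
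\end{enumerate}

The sampling limit and the kind of conditional independence in Lemma~\ref{lem:indep} are familiar from the Aldous--Hoover theory of exchangeable arrays; see~\cite{Austin,Kallenberg}. Tao~\cite{Tao} used them as a substitute for regularity in his proof of the removal lemma. We need neither the representation theorem of that theory nor the removal lemma, and we prove the small piece that we use.

\paragraph{Notation and tools.}
Fix $r,j,q,N$ as in Theorem~\ref{thm:main}, and let $\N=\{1,2,\dots\}$. For a random $r$-graph $X$, let $X_e$ be the indicator of $e\in X$. For a finite $r$-graph $G$, put $X_G=\prod_{e\in G}X_e$. Two $r$-graphs $A,B$ are \emph{separated} if $|e\cap f|\le j$ for all $e\in A$ and $f\in B$. Two finite $r$-graphs on $\N$ have the same \emph{order type} if an increasing bijection between their non-isolated vertices maps one onto the other.

Besides Ramsey's theorem and, for the easy direction, the bounded differences inequality, we use only the following standard facts.
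\begin{enumerate}
\item[(P1)] Every sequence of random $r$-graphs on a fixed countable set has a subsequence that converges to a random $r$-graph, in the sense that the probability of each event involving finitely many $r$-sets converges.
\item[(P2)] Conditional expectation is an orthogonal projection in $L^2$. The conditional expectation given a sequence of variables is the $L^2$-limit of the conditional expectations given its finite initial segments.
\item[(P3)] A random $r$-graph on a countable set has a conditional distribution given any $\sigma$-algebra of events.
\end{enumerate}

\section{From dense hypergraphs to a random hypergraph}

\begin{proposition}\label{prop:model}
If $\pi_j(F)>0$, then there is a random $r$-graph $Z$ on $\N$ for which $\Phi(G):=\E Z_G$ has the following properties.
\begin{enumerate}
\item[\rm(a)] $\Phi(F')=0$ for every copy $F'$ of $F$ on $\N$.
\item[\rm(b)] $\Phi(A\cup B)=\Phi(A)\Phi(B)$ whenever $A$ and $B$ are finite and separated.
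\item[\rm(c)] $\Phi(G)$ depends only on the order type of $G$.
\item[\rm(d)] $\Phi(G)>0$ if $G$ is a single edge.
\end{enumerate}
\end{proposition}

We start with the source of (b). A random $r$-graph $X$ on $\Z$ is \emph{exchangeable} if its law is unchanged by permuting finitely many vertices. Call $e\cap\N$ the \emph{trace} of an $r$-set $e\subset\Z$, and put
\[
 \cL=\sigma\bigl(X_e:\ |e\cap\N|\le j\bigr).
\]

\begin{lemma}\label{lem:indep}
If $X$ is exchangeable and $A,B$ are separated finite $r$-graphs on $\N$, then almost surely
\[
 \E[X_AX_B\mid\cL]=\E[X_A\mid\cL]\;\E[X_B\mid\cL].
\]
\end{lemma}

\begin{proof}
For a nonempty finite set $S\subset\N$, put
\[
 \cP_S=\sigma(X_e:\ e\cap\N\subsetneq S)
 \qquad\text{and}\qquad
 \cQ_S=\sigma(X_e:\ S\not\subseteq e),
\]
so that $\cP_S\subseteq\cQ_S$. We claim that if $T$ is a function of finitely many $X_e$ with trace $S$, then
\begin{equation}\label{eq:swap}
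 \E[T\mid\cQ_S]=\E[T\mid\cP_S].
\end{equation}
The argument is a standard comparison of norms (cf.~\cite[Lemma~1.3]{Kallenberg}). Let $J$ be a finite family of $r$-sets, none containing $S$. Swap the vertices of $J$ that lie in $\N\setminus S$ with negative integers occurring in neither $J$ nor $T$. This leaves $T$ unchanged and turns $J$ into a family $J'$ whose traces are proper subsets of $S$. By exchangeability,
\[
 \bigl\|\E[T\mid (X_e)_{e\in J}]\bigr\|_2
 =\bigl\|\E[T\mid (X_e)_{e\in J'}]\bigr\|_2
 \le\bigl\|\E[T\mid\cP_S]\bigr\|_2 .
\]
Letting $J$ grow gives $\|\E[T\mid\cQ_S]\|_2\le\|\E[T\mid\cP_S]\|_2$. Since $\cP_S\subseteq\cQ_S$, Pythagoras' theorem gives~\eqref{eq:swap}.

Now list the sets of size greater than $j$ that lie in an edge of $A$ as $S_1,\dots,S_t$, in nondecreasing order of size. Let $\cL_0=\cL$, and let $\cL_i$ be generated by $\cL_{i-1}$ and the $X_e$ with trace $S_i$. The choice of order gives
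\[
 \cP_{S_i}\subseteq\cL_{i-1}\subseteq\cQ_{S_i}.
\]
Put $W=X_B-\E[X_B\mid\cL]$. By separation no edge of $B$ contains $S_i$, so $W$ is $\cQ_{S_i}$-measurable.

We show by induction that $\E[W\mid\cL_i]=0$. This is clear for $i=0$. For $i\ge1$, let $R$ be bounded and $\cL_{i-1}$-measurable, and let $T$ be a function of finitely many $X_e$ with trace $S_i$. Then
\[
 \E[WRT]=\E\bigl[WR\,\E[T\mid\cQ_{S_i}]\bigr]
        =\E\bigl[WR\,\E[T\mid\cP_{S_i}]\bigr]=0.
\]
The first equality holds because $WR$ is $\cQ_{S_i}$-measurable, the second is~\eqref{eq:swap}, and the third holds because $R\,\E[T\mid\cP_{S_i}]$ is $\cL_{i-1}$-measurable. The products $RT$ span a dense subspace of $L^2(\cL_i)$, so the induction is complete.

Finally, $X_A$ is $\cL_t$-measurable. Hence $\E[X_AW\mid\cL]=0$, which is the assertion.
\end{proof}

For (d) we need a routine consequence of~\eqref{eq:dense} in which different coordinates may obey different constraints. It replaces \cite[Proposition~2.5]{RRSmantel}, which is quoted for this purpose in~\cite{LL}. A \emph{box} is a subset of $V^k$ defined by a conjunction of conditions, each involving at most $j$ coordinates. For an $r$-graph $H$ on $V$ and $x\in V^k$, let $\rho(x)$ be the proportion of $e\in\binom{[k]}r$ with $\{x_i:i\in e\}\in H$.

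\begin{lemma}\label{lem:box}
Fix $0<d\le1$, an integer $k\ge2r^2/d$, and $\eps>0$. Let $H$ be a $(d,\eta,j)$-dense $r$-graph on an $n$-set $V$, with $\eta$ sufficiently small and $n$ sufficiently large. If $x$ is uniform on $V^k$, then every box $K\subseteq V^k$ satisfies
\[
 \E\bigl[(\rho(x)-d/2)\mathbf 1_K(x)\bigr]\ge-\eps .
\]
\end{lemma}

\begin{proof}
In both cases we average~\eqref{eq:dense} over a random $j$-graph $G$.

\emph{Case $j\ge2$.} Let $h(x)$ be the indicator of $\{x_1,\dots,x_r\}\in H$. By symmetry it suffices to show that $\E[(h-d)\mathbf 1_K]\ge-\eps$ for all boxes $K$. After fixing $x_{r+1},\dots,x_k$ we may assume that
\[
 K=\bigl\{x\in V^r:\ (x_i)_{i\in S}\in G_S\text{ for all }S\in\tbinom{[r]}j\bigr\}
\]
for some sets $G_S\subseteq V^S$. Assign each vertex independently and uniformly to one of $r$ parts $V_1,\dots,V_r$. Let $G$ consist of the underlying sets of the tuples in $G_S\cap\prod_{i\in S}V_i$, over all $S$. As $j\ge2$, no member of $\cK_r(G)$ has two vertices in one part, so $\cK_r(G)$ corresponds bijectively to $K\cap(V_1\times\dots\times V_r)$. A tuple with distinct entries lies in $V_1\times\dots\times V_r$ with probability $r^{-r}$, and there are at most $r^2n^{r-1}$ other tuples. Averaging~\eqref{eq:dense} gives $\E[(h-d)\mathbf 1_K]\ge-r^r\eta-r^2/n\ge-\eps$.

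\emph{Case $j=1$.} Here $K=G_1\times\dots\times G_k$. We may assume $|G_i|\ge\eps n$ for all $i$, since otherwise $K$ has probability less than $\eps$. Let $\mu$ be the law of a uniform element of $G_i$, where $i\in[k]$ is itself uniform. Put each vertex $y$ in $G$ independently with probability $\eps n\mu(y)\le1$. Averaging~\eqref{eq:dense} shows that $r$ independent samples from $\mu$ form an edge with probability at least
\[
 d-r!\,\eta\,\eps^{-r}-r^2/(\eps n)\ge d-\eps .
\]
The $r$ indices used for these samples are distinct except with probability at most $r^2/k\le d/2$. Given that they are distinct, the samples form an edge with probability $\E[\rho\mid K]$. Thus $\E[\rho\mid K]\ge d/2-\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
For some $d>0$ there are $F$-free $(d,\eta_s,j)$-dense $r$-graphs $H_s$ with $\eta_s\to0$ and $|V(H_s)|\to\infty$. Fix an integer $k\ge2r^2/d$.

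\emph{Step 1: sample.} Choose independent uniform vertices $x_v\in V(H_s)$ for $v\in\Z$, and declare an $r$-set $e\subset\Z$ an edge if $\{x_v:v\in e\}\in H_s$. By (P1), a subsequence of these exchangeable random $r$-graphs converges to an exchangeable $X$. A fixed copy $F'$ of $F$ can appear in the sample only if two of its vertices receive the same vertex of $H_s$. The probability of this tends to $0$, so $\E X_{F'}=0$.

For a $k$-set $U\subset\N$, let $\rho_U$ be the proportion of $r$-subsets of $U$ that are edges. Consider an event $E$ that prescribes the status of finitely many $r$-sets with traces of size at most $j$. In the sample from $H_s$, once the $x_v$ with $v\notin U$ are fixed, $E$ is a box in the coordinates $(x_v)_{v\in U}$. Lemma~\ref{lem:box} therefore gives $\E[(\rho_U-d/2)\mathbf 1_E]\ge0$ for the limit $X$. By (P2), $\E[\rho_U\mid\cL]\ge d/2$ almost surely.

\emph{Step 2: condition.} We now have countably many almost sure statements: $\E[X_{F'}\mid\cL]=0$ for all $F'$, the identities of Lemma~\ref{lem:indep}, and $\E[\rho_U\mid\cL]\ge d/2$ for all $U$. By (P3), some value of the conditional distribution of $X$ given $\cL$ satisfies all of them. Restricting it to $\N$ gives a random $r$-graph $Y$ that satisfies (a), (b) and
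\begin{equation}\label{eq:average}
 \E\rho_U\ge d/2\qquad\text{for every $k$-set $U\subset\N$.}
\end{equation}

\emph{Step 3: apply Ramsey's theorem.} Fix $n$. For each of the finitely many order types with $m\le n$ vertices, colour every $m$-subset of $\N$ by $\lfloor n\,\E Y_G\rfloor$, where $G$ is the $r$-graph of that type on the subset. Ramsey's theorem gives an infinite set $I_n\subseteq\N$ that is monochromatic in all these colourings. Restrict $Y$ to $I_n$, relabel $I_n$ increasingly as $\N$, and let $Z$ be a subsequential limit as $n\to\infty$. Then $Z$ satisfies (c). Properties (a), (b) and~\eqref{eq:average} survive restriction, relabelling and limits. Finally, (c) and~\eqref{eq:average} give (d).
\end{proof}

\section{Finding $F$ in the random hypergraph}

In this section $Z$ is any random $r$-graph on $\N$ satisfying (b), (c) and (d). By (c), we may regard $\Phi$ as a function of finite ordered $r$-graphs.

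\begin{lemma}\label{lem:moves}
Let $v$ be a vertex of a finite $r$-graph $G$ on $\N$.
\begin{enumerate}
\item[\rm(i)] \emph{(Cloning.)} Let $G^+$ be obtained by inserting, immediately after $v$, a new vertex with the same link as $v$. Then $\Phi(G^+)\ge\Phi(G)^2$.
\item[\rm(ii)] \emph{(Sliding.)} Suppose that the edges containing $v$ are partitioned into separated families $A$ and $B$, possibly empty. Let $w>v$ lie in no edge of $G$, and suppose that no edge of $A$ has a vertex strictly between $v$ and $w$. Let $G'$ be obtained by replacing $v$ with $w$ in the edges of $A$. Then $\Phi(G')=\Phi(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $M\in\N$. By (c) we may multiply all vertex labels, including $w$, by $M$. Below, $a$ and $b$ range over $\{0,\dots,M-1\}$. In part (i), let $A$ consist of all edges containing $v$. Let $\alpha_t$ be the indicator that $Z$ contains all edges of $A$ with $v$ replaced by $t$, and define $\beta_t$ in the same way from $B$. Let $\gamma$ be the indicator that $Z$ contains all edges of $G$ avoiding $v$.

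(i) This is the usual Cauchy--Schwarz step:
\[
 \Phi(G)^2=\Bigl(\E\Bigl[\frac\gamma M\sum_a\alpha_{v+a}\Bigr]\Bigr)^2
 \le\frac1{M^2}\sum_{a,b}\E[\gamma\,\alpha_{v+a}\alpha_{v+b}]
 \le\Phi(G^+)+\frac1M .
\]
Let $M\to\infty$.

(ii) Put
\[
 D_a=\beta_{v+a}\,(\alpha_{v+a}-\alpha_{w+a}).
\]
By (c), $\E[\gamma D_a]=\Phi(G)-\Phi(G')$ for every $a$. We claim that the $D_a$ are pairwise orthogonal. Replacing $v$ by new vertices in an edge of $A$ and in an edge of $B$ cannot increase the size of their intersection. So for $a\ne b$ we may expand $D_aD_b$ into four terms and apply (b) to each, which gives
\[
 \E[D_aD_b]=\E[\beta_{v+a}\beta_{v+b}]\cdot
 \E\bigl[(\alpha_{v+a}-\alpha_{w+a})(\alpha_{v+b}-\alpha_{w+b})\bigr].
\]
The four distinct points $v+a$, $v+b$, $w+a$, $w+b$ compare in the same way with every vertex of $A$ other than $v$. By (c), $\E[\alpha_s\alpha_t]$ has the same value for any two distinct points $s,t$ among them. Hence the last factor is zero, proving the claim. Since $|D_a|\le1$, Cauchy--Schwarz now gives
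\[
 |\Phi(G)-\Phi(G')|^2
 =\Bigl(\E\Bigl[\frac\gamma M\sum_aD_a\Bigr]\Bigr)^2
 \le\E\Bigl[\Bigl(\frac1M\sum_aD_a\Bigr)^2\Bigr]\le\frac1M .
\]
Let $M\to\infty$.
\end{proof}

\begin{proposition}\label{prop:embed}
If $F$ is an $r$-graph on $[m]$ whose natural ordering is $q$-position-consistent, then $\Phi(F)>0$.
\end{proposition}

\begin{proof}
If a vertex has different positions in two edges of $F$, then these edges share at most $j$ vertices. Otherwise some common $q$-set containing that vertex would violate consistency.

For $i=r,r-1,\dots,1$, and for each $v\in[m]$ in turn, replace $v$ by $w=v+im$ in the family $A$ of edges whose $i$th vertex is $v$. During round $i$, an original edge $v_1<\dots<v_r$ has the form
\[
 v_1<\dots<v_{i-1}<v_i'<v_{i+1}+(i+1)m<\dots<v_r+rm,
 \qquad v_i'\in\{v_i,\ v_i+im\}.
\]
So at each step $w$ is unused, and no edge of $A$ has a vertex strictly between $v$ and $w$. In every other edge containing $v$, the position of $v$ is not $i$. Since the earlier steps preserved positions and did not increase the size of any intersection, these other edges are separated from $A$ by the first paragraph. Thus every step is a slide, and $\Phi$ never changes.

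The final $r$-graph is contained in the complete $r$-partite $r$-graph whose parts are the consecutive intervals $\{im+1,\dots,im+m\}$, $i\in[r]$. That ordered $r$-graph is obtained from a single edge by repeated cloning, so its $\Phi$-value is positive by (d) and Lemma~\ref{lem:moves}(i). Deleting edges cannot decrease $\Phi$, and therefore $\Phi(F)>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

If $F$ has a $q$-position-consistent ordering, then $\pi_j(F)=0$, since otherwise Proposition~\ref{prop:embed} would contradict Proposition~\ref{prop:model}(a). It follows that $\pi_j(\cF)=0$ for every family $\cF$ containing such an $F$.

It remains to show that $\pi_j(\cF)\ge N^{-N}$ if no member of $\cF$ has such an ordering. We use the construction of~\cite{RRSzero,LL}. Colour the $q$-subsets of $[n]$ independently and uniformly with the $N$ elements of $\binom{[r]}q$. Let $H$ consist of the sets $\{v_1<\dots<v_r\}$ such that $\{v_i:i\in I\}$ has colour $I$ for every $I\in\binom{[r]}q$. The colour of a $q$-set determines its positions in every edge containing it. So every subgraph of $H$ has a $q$-position-consistent ordering, and $H$ is $\cF$-free.

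For a fixed $j$-graph $G$ on $[n]$, the variable $|H\cap\cK_r(G)|$ has mean $N^{-N}|\cK_r(G)|$. It depends on at most $n^q$ independent colours, and changing one colour changes it by at most $n^{r-q}$. By the bounded differences inequality~\cite{McDiarmid}, it falls more than $\eta n^r$ below its mean with probability at most
\[
 \exp\Bigl(-\frac{2(\eta n^r)^2}{n^q\,n^{2(r-q)}}\Bigr)=\exp(-2\eta^2n^{j+1}).
\]
There are at most $2^{n^j}$ choices of $G$. So for every $\eta>0$ and all large $n$, some outcome $H$ is $(N^{-N},\eta,j)$-dense. Hence $\pi_j(\cF)\ge N^{-N}$. This proves the statement about families, and the case $\cF=\{F\}$ gives the remaining direction of the characterization.\qed

\begin{thebibliography}{99}

\bibitem{Austin}
T.~Austin, On exchangeable random variables and the statistics of large graphs and hypergraphs, \emph{Probab. Surv.} 5 (2008), 80--145.

\bibitem{CFKO}
O.~Cooley, N.~Fountoulakis, D.~K\"uhn and D.~Osthus, Embeddings and Ramsey numbers of sparse $k$-uniform hypergraphs, \emph{Combinatorica} 29 (2009), 263--297.

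\bibitem{DHJLL}
L.~Ding, J.~Han, S.~Jiang, A.~Lamaison and H.~Liu, Layered vanishing hypergraphs have zero codegree Tur\'an density, arXiv:2612.04128 (2026).

\bibitem{Erdos}
P.~Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.

\bibitem{ES}
P.~Erd\H{o}s and V.~T.~S\'os, On Ramsey--Tur\'an type theorems for hypergraphs, \emph{Combinatorica} 2 (1982), 289--295.

\bibitem{Kallenberg}
O.~Kallenberg, \emph{Probabilistic Symmetries and Invariance Principles}, Springer, 2005.

\bibitem{KRS}
Y.~Kohayakawa, V.~R\"odl and J.~Skokan, Hypergraphs, quasi-randomness, and conditions for regularity, \emph{J. Combin. Theory Ser. A} 97 (2002), 307--352.

\bibitem{Lamaison}
A.~Lamaison, Uniform Tur\'an density beyond $3$-graphs, arXiv:2508.20696 (2025).

\bibitem{LL}
H.~Li and X.~Liu, Hypergraphs with zero uniform Tur\'an density at intermediate levels, arXiv:2611.06964 (2026).

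\bibitem{LZ}
H.~Lin and W.~Zhou, Vanishing $\ell$-degree Tur\'an densities: characterization and complexity, arXiv:2612.03830 (2026).

\bibitem{McDiarmid}
C.~McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics, 1989}, London Math. Soc. Lecture Note Ser. 141, Cambridge Univ. Press, 1989, 148--188.

\bibitem{RRSzero}
C.~Reiher, V.~R\"odl and M.~Schacht, Hypergraphs with vanishing Tur\'an density in uniformly dense hypergraphs, \emph{J. Lond. Math. Soc. (2)} 97 (2018), 77--97.

\bibitem{RRSmantel}
C.~Reiher, V.~R\"odl and M.~Schacht, On a generalisation of Mantel's theorem to uniformly dense hypergraphs, \emph{Int. Math. Res. Not. IMRN} 2018, no.~16, 4899--4941.

\bibitem{RS}
V.~R\"odl and M.~Schacht, Regular partitions of hypergraphs: regularity lemmas, \emph{Combin. Probab. Comput.} 16 (2007), 833--885.

\bibitem{Tao}
T.~Tao, A correspondence principle between (hyper)graph theory and probability theory, and the (hyper)graph removal lemma, \emph{J. Anal. Math.} 103 (2007), 1--45; arXiv:math/0602037.

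\end{thebibliography}

\end{document}
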